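# Axially symmetric vacua and the existence of stars in the Brans-Dicke-Rastall theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the vacuum solutions of the Brans-Dicke-Rastall theory that have a regular symmetry axis and non-zero Ricci scalar. Rotation and time dependence are allowed, and no asymptotic condition is imposed. Such solutions exist only on four explicit curves of the $(\omega,\lambda)$ plane. The analytic ones are products of spaces of constant curvature, (anti-)de Sitter space, and a twisting solution built on the Heisenberg group. A Birkhoff theorem follows. For $\lambda\neq1$ and $\omega\neq0,-3/2$ we also prove, without any symmetry, that the scalar field is exactly constant far from an isolated system. Consequently, isolated stationary stars of ordinary matter can exist only if $\lambda=0$.

## 1. Introduction

The Brans-Dicke theory [1] replaces Newton's constant by a scalar field $\phi$, whose coupling is measured by a parameter $\omega$. Rastall [2] modified General Relativity (GR) in another direction, making the divergence of the energy-momentum tensor proportional to the gradient of the Ricci scalar. After an early proposal by Smalley [3], Caramês et al. [4] joined the two ideas in the Brans-Dicke-Rastall (BDR) theory, which has a second parameter $\lambda$.

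The authors of [4] observed that the Ricci scalar is constant in vacuum. Assuming staticity and spherical symmetry, they found only the Schwarzschild metric and a metric of Robinson-Bertotti type. They also computed post-Newtonian (PPN) parameters. Spherical solutions of Rastall's own theory were studied later [5,6]. We know of no BDR classification beyond the static spherical case, and of no analogue of Hawking's no-hair theorem [7].

The BDR vacuum equations are a Lorentzian version of the quasi-Einstein equations with constant scalar curvature. In Riemannian signature, He, Petersen and Wylie [8] proved rigidity in three dimensions and showed that it fails in four. Further results assume homogeneity [9], constant principal curvatures [10] or compactness [11]. The explicit metrics below are Lorentzian counterparts of examples in [8,9]. Our contribution is the proof that a single regular axis leaves no other possibility.

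In this work we remove staticity from the result of [4] and weaken spherical symmetry to axial symmetry. We find the exact parameter values for which each solution exists. For isolated systems we remove all symmetry assumptions. This shows that the PPN fields with $\lambda\neq0,1$ do not approximate any isolated solution, apart from two exceptional values of $\omega$.

Section 2 reduces the field equations. Section 3 contains the classification and the Birkhoff theorem. Isolated systems are treated in Section 4 and stars in Section 5. Section 6 gives the conclusions.

## 2. The theory

We use the signature $(-+++)$ and take $\phi>0$. The equations of [4] are

$$R_{\mu\nu}-\frac\lambda2 g_{\mu\nu}R=\frac{8\pi}{\phi}T_{\mu\nu}+\frac{\omega}{\phi^2}\Big(\phi_{;\mu}\phi_{;\nu}-\frac12g_{\mu\nu}\phi_{;\rho}\phi^{;\rho}\Big)+\frac{\phi_{;\mu\nu}-g_{\mu\nu}\Box\phi}{\phi},\tag{1}$$

$$T^{\mu\nu}{}_{;\mu}=\frac{(1-\lambda)\phi}{16\pi}R^{,\nu},\qquad \Box\phi=\frac{8\pi\lambda}{k_1}T+A\frac{\phi_{;\rho}\phi^{;\rho}}{\phi},\tag{2}$$

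where

$$k_1=3\lambda-2(1-2\lambda)\omega,\qquad A=-\frac{\omega(1-\lambda)}{k_1}.$$

The formulation in [4] requires $k_1\neq0$ and $\lambda\neq1/2$. Throughout the paper we also assume

$$\lambda\neq1,\qquad \omega\neq0,\ -3/2,\tag{3}$$

so that $A\ne0$. Fields are smooth unless stated otherwise, vacuum regions are connected, and a symmetry preserves both $g$ and $\phi$.

Put $\psi=\ln\phi$, $X=\psi_{;\rho}\psi^{;\rho}$ and $\sigma=1+\omega$. In vacuum, the trace of (1) and the scalar equation give, as in [4],

$$R=\frac{\omega(3+2\omega)}{k_1}X.\tag{4}$$

The first of equations (2) makes $R$ constant. The vacuum equations are therefore equivalent to

$$R_{\mu\nu}=\psi_{;\mu\nu}+\sigma\psi_{;\mu}\psi_{;\nu}-\sigma AXg_{\mu\nu},\qquad \Box\psi=(A-1)X,\qquad X=\text{const}.\tag{5}$$

The exclusions (3) are necessary. The value $\lambda=1$ gives the Brans-Dicke theory. For $\omega=0$ or $-3/2$, equation (4) gives $R=0$ and leaves $X$ free. At $\omega=0$ the vacuum equations are again those of Brans and Dicke, which have static, asymptotically flat solutions with non-constant $\phi$ [12]. At $\omega=-3/2$, any Ricci-flat metric $\tilde g$ and positive solution $f$ of its wave equation give a solution $g=f^2\tilde g$, $\phi=f^{-2}$.

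## 3. Axially symmetric vacuum solutions

### 3.1 Equations of motion

Suppose that $R\neq0$. Write $X=\epsilon p^2$, with $\epsilon=\pm1$, and use $t=\psi/p$ as a Gaussian coordinate:

$$ds^2=\epsilon\,dt^2+h,\qquad \phi=e^{pt}.$$

Thus $t$ is a time coordinate only when $\epsilon=-1$. Let a dot denote $\partial_t$, and define

$$K=\tfrac12h^{-1}\dot h,\qquad \mu=\sigma p,\qquad \theta=Ap\neq0,\qquad J=(A-1)p.$$

The scalar equation and the normal, mixed and tangential components of (5) become

$$\operatorname{tr}K=J,\qquad \operatorname{tr}K^2=\mu J,\qquad D_aK^a{}_b=0,\tag{6}$$

$$\epsilon\operatorname{Ric}(h)=\dot K+\theta(K-\mu\mathbb 1).\tag{7}$$

Here $D$ is the connection of $h$, and $\operatorname{Ric}(h)$ has mixed indices. The Riemannian form of (6) appears in [8].

We need one more identity. Equations (6) and (7) imply $\operatorname{tr}[K\operatorname{Ric}(h)]=0$. Differentiate this in $t$, using the following formulas, in which all curvatures refer to $h$:

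$$\partial_tR_{ab}=D^cD_aK_{cb}+D^cD_bK_{ca}-D^cD_cK_{ab},$$

$$D^cD_aK_{cb}=R_a{}^cK_{cb}-R_{acbd}K^{cd},\qquad K^{ab}D^cD_cK_{ab}=-D_cK_{ab}D^cK^{ab}.$$

These are the variation of the Ricci tensor, the Ricci identity and the Laplacian of $\operatorname{tr}K^2$, each simplified by (6). Since $\epsilon\operatorname{tr}[\dot K\operatorname{Ric}(h)]=\operatorname{tr}\dot K^2$, we obtain

$$\operatorname{tr}\dot K^2+\epsilon D_cK_{ab}D^cK^{ab}=2\epsilon R_{acbd}K^{ab}K^{cd}.\tag{8}$$

The system (6)–(7) has the following axially symmetric solutions:

$$\begin{aligned}
\text{I:}\quad&ds^2=\epsilon\,dt^2+h_0,\\
\text{II:}\quad&ds^2=\epsilon(dt^2-e^{2\mu t}dz^2)+d\Sigma^2,\\
\text{III:}\quad&ds^2=\epsilon\,dt^2+e^{2\mu t}(d\rho^2+\rho^2d\chi^2-\epsilon\,dz^2),\\
\text{IV:}\quad&ds^2=\epsilon\,dt^2+e^{4\mu t/3}(d\rho^2+\rho^2d\chi^2)-\epsilon e^{8\mu t/3}(dz+n\rho^2d\chi)^2.
\end{aligned}\tag{9}$$

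The three-metric $h_0$ has constant curvature $-\epsilon\theta\mu/2$, the Riemannian two-metric $d\Sigma^2$ has curvature $-\epsilon\theta\mu$, and $n^2=-\theta\mu/6$. The verification of I–III is immediate. For IV, the eigenvalues of $\epsilon\operatorname{Ric}(h)$ are $(2n^2,2n^2,-2n^2)$, as (7) requires.

In each case $\operatorname{tr}K=J$ takes the form $A=1+j\sigma$, which fixes $\lambda$:

| Solution | Eigenvalues of $K/\mu$ | $j$ | $\lambda$ |
|---|---|---|---|
| I | $0,0,0$ | $0$ | $\dfrac{\omega}{3(1+\omega)}$ |
| II | $0,0,1$ | $1$ | $\dfrac{\omega}{2(1+\omega)}$ |
| III | $1,1,1$ | $3$ | $\dfrac{\omega(7+6\omega)}{12(1+\omega)^2}$ |
| IV | $\frac23,\frac23,\frac43$ | $\frac83$ | $\dfrac{\omega(19+16\omega)}{(1+\omega)(33+32\omega)}$ |

Solution IV also requires $\theta\mu<0$, that is, $-11/8<\omega<-1$.

### 3.2 The data on the axis

By axial symmetry we mean an effective circle symmetry with fixed points in the vacuum region. The fixed set is a timelike, totally geodesic two-surface, whose normal planes are rotated by the action [13]. We call it the axis and work near one of its points.

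We first show that three data determine the Taylor series of a solution at the axis: the induced metric, the restriction of $\psi$, and the connection of the normal bundle. In normal polar coordinates,

$$ds^2=d\rho^2+\rho^2e^{2P}(d\chi+\mathcal A_idx^i)^2+\gamma_{ij}dx^idx^j.$$

The fields $\psi,\gamma,\mathcal A,P$ are smooth in $\rho^2$ and $x^i$. Denote their coefficients of $\rho^{2m}$ by a subscript $m$. Then $P_0=0$, and the data are $\gamma_0,\psi_0,\mathcal A_0$. They also fix the constant $X$.

At order $\rho^{2m-2}$, $m\geq1$, the coefficients of index $m$ enter as follows, a hat denoting a unit direction:

$$\Box\psi:\ 4m^2\psi_m,\qquad R_{ij}:\ -2m^2\gamma_m,\qquad \rho^{-1}R_{\hat\chi i}:\ -2m(m+1)\mathcal A_m,$$

$$R_{\hat\chi\hat\chi}:\ -2m(2m+1)P_m-m\operatorname{tr}\gamma_m.$$

The directions $i,j$ are taken orthogonal to $\partial_\chi$. The only coefficient of index $m$ on the corresponding right-hand sides of (5) is $\psi_m$. Hence $\psi_m,\gamma_m,\mathcal A_m,P_m$ are determined, in this order, by lower coefficients and their tangential derivatives. Induction proves the assertion.

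We now compute the data. On the axis, $\nabla\psi$ is tangent to it and $K$ commutes with the rotations. So $K=\operatorname{diag}(\kappa,\kappa,l)$, with

$$2\kappa+l=J,\qquad 2\kappa^2+l^2=\mu J.\tag{10}$$

There are at most two solutions, so $\kappa$ and $l$ are constant. The induced metric is thus $\epsilon(dt^2-e^{2lt}dz^2)$, and $\dot K=0$ on the axis. Moreover $\mu\neq0$. Otherwise (10) would give $A=1$, whereas $A-1=-1/k_1$ at $\omega=-1$.

Take an orthonormal frame of $h$ with $e_1,e_2$ normal to the axis. Since $\kappa$ and $l$ are constant and the axis is totally geodesic, $D_3K=0$. Rotational invariance leaves only the components

$$D_BK_{C3}=\nu_0\delta_{BC}+\nu\,\varepsilon_{BC},\qquad B,C=1,2,$$

and the divergence condition gives $\nu_0=0$. The left-hand side of (8) is therefore $-4\nu^2$.

By (7), the sectional curvatures of $h$ are $\epsilon\theta(l-\mu)/2$ for planes containing $e_3$, and $\epsilon\theta(2\kappa-l-\mu)/2$ for the normal plane. Substituting in (8) and using (10), we find

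$$2\nu^2=-\theta\kappa^2(3\mu-J),\qquad J(3\mu-J)=2(\kappa-l)^2.\tag{11}$$

By the Codazzi equation, the curvature of the normal bundle of the axis is $\pm2\nu$ times its area form. Up to gauge and orientation, all the data are thus fixed by $\epsilon,p,\kappa,l$.

If $\kappa=0$, then (10) gives $l=0$ or $l=\mu$, and the data are those of I or II. If $\kappa=l\neq0$, they are those of III. If $l=2\kappa\neq0$, then $\kappa=2\mu/3$, equation (11) forces $\theta\mu<0$, and the data are those of IV.

### 3.3 Excluding the remaining data

Suppose that $\kappa\neq0$ and $l\neq\kappa,2\kappa$. All equalities in this subsection are equalities of formal series at the axis, so no convergence is needed.

Rescaling the metric, and reversing $t$ if necessary, we set $\kappa=1/2$. Then $l\neq\frac12,1$, and (10)–(11) give

$$J=1+l\neq0,\qquad \mu=\frac{1+2l^2}{2(1+l)},\qquad \frac{\theta}{1+l}<0.\tag{12}$$

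We shall use the non-zero constants

$$b=\theta(\mu-l)=\frac{\theta(1-2l)}{2(1+l)},\qquad s=(1-2l)b.$$

Choose the gauge $\mathcal A_0=a(t)dz$, with $\dot a=2\nu e^{lt}$. The data are invariant under translations of $z$ and under $(z,\chi)\to(-z,-\chi)$. Up to gauge and a constant shift of $\psi$, they are also invariant under $t\to t+c$, $z\to e^{-lc}z$. By Section 3.2, the whole series has these invariances. In particular, the reflection makes the $(z,\chi)$ block $H$ of the metric orthogonal to the remaining block.

In the remaining block, label the gradient lines of $t$ by a coordinate $y\simeq\epsilon\rho^2e^{-t}/4$. Since $\operatorname{tr}K=J$, we can choose $y$ so that $\sqrt{|\det h|}=2e^{Jt}$. The last invariance preserves volume, so it acts by $y\to e^{-c}y$. With $x=ye^t$ and $\eta=\ln|y|$, it follows that

$$ds^2=\epsilon(dt^2+w\,d\eta^2)+e^{2U}(d\chi+\Omega\,dz)^2-\epsilon e^{2V}dz^2,$$

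$$e^{2U}=\frac{4\epsilon x^2}{w}e^{-2v},\qquad V=lt+v.$$

Here $w=x+O(x^2)$ and $v=O(x)$ are series in $x$. Each of $\Omega_t,\Omega_\eta$ is $e^{lt}$ times a series in $x$.

Let a prime denote $x\,d/dx$, and define

$$q=1-\frac{w'}w,\qquad u=v',\qquad Z=q'+q+q^2,\qquad F=(1+q)u-2u^2.$$

Then $q=O(x)$ and

$$k\equiv K^\eta{}_\eta=\frac{1-q}2,\qquad U_t=U_\eta=\frac{1+q}2-u,\qquad V_t=l+u,\qquad V_\eta=u.$$

For $i,j\in\{t,\eta\}$, the matrices $L_i=\frac12H^{-1}\partial_iH$ satisfy

$$\operatorname{tr}L_iL_j=U_iU_j+V_iV_j+\Pi_{ij},\qquad \Pi_{ij}=-\frac\epsilon2e^{2U-2V}\Omega_i\Omega_j.$$

The last two equations of (6) read

$$k^2+\operatorname{tr}L_t^2=\tfrac12+l^2,\qquad k'+k\operatorname{tr}L_\eta=\operatorname{tr}L_tL_\eta.$$

The trace of (7) over the $(z,\chi)$ block, and the $\eta\eta$ component of the Einstein tensor of $h$ computed from (7), read

$$-\frac Z{2w}=\frac{q'}2+\theta\Big(l+\frac{1+q}2-2\mu\Big),\qquad \frac{F-\Pi_{\eta\eta}}{w}=b-q'-\theta q.$$

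With (12), these four equations become

$$q'+\theta q+\frac Zw=2(1-l)b,\tag{13}$$

$$\Pi_{tt}=F-2lu-\frac{q^2}2,\qquad \Pi_{t\eta}=F-lu-\frac Z2,\qquad \Pi_{\eta\eta}=F-Z+sw.\tag{14}$$

We also need the diagonal component of (7) along $\partial_z-\Omega\partial_\chi$:

$$u'+\theta u+\Pi_{tt}+\frac{u'+qu+\Pi_{\eta\eta}}{w}=b.\tag{15}$$

Introduce

$$M=\Pi_{tt}-2\Pi_{t\eta}+\Pi_{\eta\eta}=sw-\frac{q^2}2,\qquad N=\Pi_{tt}-\Pi_{t\eta}=\frac{q'+q}2-lu,$$

and $\delta=2u-q+l$. The matrix $\Pi_{ij}$ has zero determinant, so

$$M\Pi_{tt}=N^2,\qquad\text{where}\quad 2\Pi_{tt}=(1-l)(q-l)-q^2+(1-q)\delta-\delta^2.\tag{16}$$

The form of $\Omega_\eta$ gives $\partial_\eta(\Omega_t-\Omega_\eta)=l\Omega_\eta$, and hence $M'=(1+q-4u)M+2l(N-M)$. Comparing with $M'=(1-q)sw-qq'$, we get

$$2M\delta=2lN+qq'-\tfrac12q^2(1-q).\tag{17}$$

Equation (13) expresses $q'$ rationally in $w$ and $q$. Equation (17) is linear in $u$, with coefficient $4M+2l^2$, which is a non-zero series because $s\neq0$. Thus (13)–(17) are identities in the field $\mathbb C(w,q)$, and this field is closed under the prime. We can therefore examine them at $w=\infty$, although they were derived at $w=0$.

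Suppose first that $w$ and $q$ are algebraically independent. Letting $w\to\infty$ at fixed $q$, we obtain $\delta\to0$ from (17), and then $\Pi_{tt}\to0$ from (16). This requires $(1-l)(q-l)=q^2$ for every $q$, which is false.

Hence $q$ is algebraic over $\mathbb C(w)$. By Puiseux's theorem, the field embeds in the series in descending fractional powers of $w$, where the prime acts as $(1-q)w\,d/dw$. If $q\sim cw^\alpha$ with $\alpha>0$, then $q'\sim-\alpha q^2$, and no other term of (13) can cancel it. So $q$ has a finite limit $q_0$, and $q'\to0$.

Equation (17) now gives $\delta=O(1/w)$. Thus $u\to u_0=(q_0-l)/2$ and $u'\to0$, while (16) gives $\Pi_{tt}\to0$. The limits of (13) and (15) are

$$\theta q_0=2(1-l)b,\qquad \theta u_0=b-s=2lb.$$

Inserting them in $2u_0=q_0-l$, we find

$$(l-1)(5l-1)=0.$$

Only $l=1/5$ remains. In that case $q_0=2/5$, $u_0=1/10$, and $\theta<0$ by (12). A leading term $q-q_0\sim cw^{-\alpha}$ with $0<\alpha<1$ would require $\theta=3\alpha/5>0$ in (13). Therefore $q-q_0=O(1/w)$. We then have

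$$N\to\frac9{50},\qquad M\delta\to\frac3{250},\qquad 2\Pi_{tt}=-\Big(q-\frac25\Big)^2+(1-q)\delta-\delta^2,$$

where the second limit comes from (17). Consequently $M\Pi_{tt}\to9/2500$, whereas $N^2\to81/2500$. This contradicts (16), and we have proved the following.

**Result 1.** *An axially symmetric BDR vacuum with $R\neq0$ exists if and only if $(\omega,\lambda)$ lies on one of the four curves of the table, with $-11/8<\omega<-1$ on curve IV. Every such solution agrees locally with one of the solutions (9) to infinite order along the axis. An analytic solution coincides with it near each point of the axis.*

Off these curves, every axially symmetric vacuum has $X=0$. A null gradient orthogonal to a timelike vector vanishes. Hence, if the solution is also stationary, $\phi$ is locally constant and the metric is Ricci-flat wherever the Killing vector is timelike.

The axis cannot be dispensed with. Take $\alpha+\beta=J$, $\alpha^2+\beta^2=\mu J$ and $c^2=\theta/J$. Then

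$$ds^2=dt^2+dy^2+e^{2(\alpha t+c\beta y)}dx^2-e^{2(\beta t-c\alpha y)}dz^2$$

solves (6)–(7). This Lorentzian version of the solvable examples of [8] exists on an open set of parameters, which includes $1<A<1+2\sigma$.

### 3.4 Spherical symmetry

Consider a spherically symmetric vacuum with areal radius $r>0$ and arbitrary time dependence.

Suppose that $X=0$ and $d\psi\neq0$ somewhere. In suitable double null coordinates $(\xi,\zeta)$ we have locally $\psi=\psi(\xi)$, and $\Box\psi=0$ gives $r_\zeta=0$. The angular component of the Ricci tensor is then $1-r\Box_2r-(\nabla r)^2=1$. But (5) equates it to $r\nabla r\cdot\nabla\psi=0$. Thus $X=0$ implies that $\phi$ is constant, and the Birkhoff theorem of GR applies.

Suppose that $X\neq0$. Every point lies on the axis of a rotation, and $\nu=0$ there by reflection symmetry. By (10)–(11), $K$ is $0$, $\mu\mathbb 1$ or $\operatorname{diag}(0,0,\mu)$. In the first two cases, (7) makes $h$ a three-metric of constant curvature, and we obtain I or III. In the third, the divergence condition gives $\partial_zr=0$, and we obtain II.

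**Result 2.** *Every smooth spherically symmetric BDR vacuum is locally either Schwarzschild (possibly flat) with constant $\phi$, or one of the solutions I–III. Off the first three curves of the table, Birkhoff's theorem holds exactly as in GR.*

In the static ansatz of [4], a solution with $X\ne0$ has $\epsilon=1$, and $h$ is the product of a time line and a sphere. Only II is possible, and the sphere must have positive curvature. The Robinson-Bertotti type solution $AdS_2\times S^2$ therefore exists precisely when

$$\lambda=\frac{\omega}{2(1+\omega)},\qquad -2<\omega<-1.$$

Its squared radii are in the ratio $r_{S^2}^2/r_{AdS}^2=-(1+\omega)/(2+\omega)$. For $\lambda=2$ this gives $\omega=-4/3$, which corrects the value $1.444$ in the arXiv version of [4].

## 4. Isolated systems and the PPN parameters

We now assume no symmetry. Let $\Sigma$ be a spacelike hypersurface in a vacuum region, with second fundamental form $\mathcal K$. Suppose that $\Sigma\cong(r_0,\infty)\times S$, with $S$ closed and connected, and that:

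1. the surfaces $S_r$ are untrapped, meaning that their outward mean curvature exceeds $|\operatorname{tr}_{S_r}\mathcal K|$;
2. $R\to0$ and $\phi\to\phi_\infty$, a constant, uniformly as $r\to\infty$.

These conditions hold outside a sufficiently large sphere in an asymptotically flat slice.

Since $R$ is constant, it vanishes. By (4)–(5), $X=0$ and $\Box\psi=0$. Wherever $\nabla\psi\neq0$, it is therefore an affinely parametrized null geodesic field without expansion. A similar observation is made for related equations in [14]. It follows that every regular level surface $\mathcal S$ of $\phi|_\Sigma$ has a vanishing null expansion, so that its mean curvature is $\pm\operatorname{tr}_{\mathcal S}\mathcal K$.

We apply the usual barrier argument for marginally trapped surfaces. If $\phi|_\Sigma$ is not constant, Sard's theorem provides a non-empty regular level surface $\mathcal S$ with value different from $\phi_\infty$. By condition 2, $r$ attains a maximum on $\mathcal S$. At that point $\mathcal S$ touches some $S_r$ from the inside, so its mean curvature is at least that of $S_r$. The tangent planes coincide, and this contradicts condition 1.

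Thus $\phi$ is constant on $\Sigma$. Its gradient there is both null and normal to a spacelike hypersurface, so it vanishes. The Hessian of $\psi$ can then have only a normal-normal component, which vanishes because $\Box\psi=0$. Equation (5) gives the following.

**Result 3.** *Under conditions 1 and 2, $\phi=\phi_\infty$, $d\phi=0$ and $R_{\mu\nu}=0$ on all of $\Sigma$.*

The far field of an isolated system is therefore exactly a vacuum field of GR, whatever the motion of the sources. It carries neither scalar charge nor scalar radiation.

The PPN expansion of [4] has a scalar perturbation proportional to $\lambda m/r$ outside a body of mass $m$. By (4), this produces a Ricci scalar proportional to $\lambda^2m^2/r^4$, which violates $R_{,\nu}=0$ at the order used to compute the parameter $\beta$. For $\lambda\neq0$, subject to (3), that expansion does not describe an isolated solution, however large $\omega$ may be.

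## 5. Stars

Define $\Phi(\phi)$ by $d\Phi/d\phi=\phi^{-A}$. The scalar equation becomes

$$\Box\Phi=\frac{8\pi\lambda}{k_1}\phi^{-A}T.\tag{18}$$

We allow second derivatives to jump at the surface of a body, but require $g$ and $\phi$ to be $C^1$, which excludes surface layers.

Consider a regular solution on $\mathbb R\times\mathbb R^3$ that is stationary or periodic in time. Suppose that the region $r>r_0$ of every slice is vacuum and satisfies conditions 1 and 2. Integrate (18) over one period and over a ball of radius larger than $r_0$. The two time boundaries cancel, and the lateral flux vanishes by Result 3.

**Result 4.** *Every such solution satisfies*

$$\lambda\int\phi^{-A}\,T\sqrt{-g}\,d^4x=0.$$

*If $T$ has one sign and is not identically zero, then $\lambda=0$.*

This covers rotating and non-rotating fluid bodies of any shape whose pressure is less than one third of their energy density.

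For $\lambda=0$ and a stationary solution with an everywhere timelike Killing vector, (18) is a homogeneous elliptic equation on the space of orbits. The maximum principle then makes $\phi$ constant everywhere. Such a star is a solution of Rastall's original theory.

In spherical symmetry the obstruction is local in time. Write

$$ds^2=-e^{2a}d\xi\,d\zeta+r^2d\Omega^2,$$

and let $o$ be an event on the regular centre, at $\xi=\zeta=0$. Suppose that the timelike surface $\Gamma$ of the star meets both the past and the future light cone of $o$. Let $\mathcal D$ be the triangle $\xi\leq0\leq\zeta$ bounded by $\Gamma$. Assume that $d\phi=0$ on $\Gamma$, that $T$ has one sign in $\mathcal D$, and that the spheres in $\mathcal D$ are untrapped: $r_\xi<0<r_\zeta$.

Changing the sign of $\Phi$ if necessary, we may take $\Box\Phi\geq0$. Put

$$P=-r\Phi_\zeta,\qquad Q=r\Phi_\xi,\qquad E=\tfrac14re^{2a}\Box\Phi\geq0.$$

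The expression of the wave operator in these coordinates gives

$$\partial_\xi P=\frac{r_\zeta}{r}Q+E,\qquad -\partial_\zeta Q=-\frac{r_\xi}{r}P+E.\tag{19}$$

Integrate from $\Gamma$, where $P=Q=0$, towards increasing $\xi$ and decreasing $\zeta$. We obtain Volterra equations with non-negative kernels and sources. Picard iteration converges on every smaller triangle that avoids $o$, so $P,Q\geq0$.

Along $\zeta=0$, the function $P$ is non-decreasing and tends to zero at $o$. It therefore vanishes there, and so does $Q$ by the first of equations (19). Since $Q$ is non-negative and non-increasing in $\zeta$, it vanishes throughout $\mathcal D$. The second equation then gives $P=E=0$.

**Result 5.** *Under these assumptions, $\phi$ is constant and $\lambda T=0$ in $\mathcal D$.*

The condition on $\Gamma$ is automatic for a vacuum exterior that is asymptotically flat, or whose parameters lie off curves I–III, by Result 2. For $\lambda\neq0$, such an untrapped spherical body of ordinary matter cannot exist even for one light-crossing time, whether it is static, pulsating or collapsing.

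## 6. Conclusions

We have extended the static, spherically symmetric uniqueness result of [4] to axially symmetric vacua with arbitrary rotation and time dependence. Solutions with $R\neq0$ occur only on four curves of the parameter plane, and the analytic ones are given by (9). In spherical symmetry the classification holds for smooth solutions and includes $R=0$.

The constancy of $R$ also removes the scalar field from the far region of every isolated system. Isolated stationary stars of ordinary matter are thereby excluded outside the four lines $\lambda=0$, $\lambda=1$, $\omega=0$ and $\omega=-3/2$.

We have not classified the non-isolated vacua with a null scalar gradient, nor those without an axis. The results on stars assume a true vacuum exterior, so they do not cover bodies immersed in a cosmological fluid.
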